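\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\depth}{depth}
\newcommand{\ideal}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{Optimal partition extenders and shelling extenders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Doolittle, Goeckner, and Lazar proved that every pure $d$-dimensional simplicial complex $\Delta$ lies in a pure $d$-dimensional complex $\Gamma$ for which $\Gamma$ and $(\Gamma,\Delta)$ are partitionable. We show that $\Gamma$ can be chosen to be shellable, with at most $2d$ new vertices and $O(3^d/\sqrt d)$ facets per facet of $\Delta$. Both bounds are asymptotically optimal: some complexes require $(2-o(1))d$ new vertices, and some require $\Omega(3^d/\sqrt d)$ facets per facet.

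We also determine when $\Gamma$ and $(\Gamma,\Delta)$ can both be made shellable. This is possible exactly when the $(d-1)$-skeleton of $\Delta$ is homotopy Cohen--Macaulay. It follows that the shelling extender conjecture of the same authors is true for $d\le 2$ and false for every $d\ge 3$.
\end{abstract}

\maketitle

\section{Introduction}

A partitioning of a pure simplicial complex exhibits each entry of its $h$-vector as a number of intervals. To obtain a comparable description for complexes with no partitioning, Doolittle, Goeckner, and Lazar \cite{DGL} made the following definition.

\begin{definition}
Let $\Delta\subseteq\Gamma$ be pure complexes of the same dimension. We call $\Gamma$ a \emph{partition extender} for $\Delta$ if $\Gamma$ and $(\Gamma,\Delta)$ are both partitionable, and a \emph{shelling extender} for $\Delta$ if they are both shellable.
\end{definition}

Their main theorem \cite[Theorem 4.1]{DGL} states that partition extenders always exist, so that $h(\Delta)=h(\Gamma)-h(\Gamma,\Delta)$ is a difference of two interval counts. Their extenders are large. For a $d$-dimensional complex, the number of new vertices grows with the number of faces of $\Delta$, and the estimate given for the number of new faces is $\sum_k 2^{2^{d-k}-1+d}f_k(\Delta)$. They ask about extenders of minimal size \cite[Question 8.2]{DGL}, and we know of no later improvement of their general bound. Our main result is the following.

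\begin{theorem}[Theorem~\ref{main}]
There is an absolute constant $C$ such that every pure complex $\Delta$ of dimension $d\ge1$ has a shellable partition extender with at most $2d$ new vertices and at most $C\,3^d f_d(\Delta)/\sqrt d$ facets.
\end{theorem}

Neither bound can be substantially improved, even if the extender is not required to be shellable.

\begin{theorem}[Theorems~\ref{lowerfacets} and~\ref{lowervertices}]
There is an absolute constant $c>0$ such that, for each $d\geq 1$, some pure $d$-dimensional complex $\Delta$ has no partition extender with fewer than $c\,3^df_d(\Delta)/\sqrt d$ facets. There are also pure $d$-dimensional complexes all of whose partition extenders have at least $2d-O(\sqrt{d\log d})$ new vertices.
\end{theorem}

It remains to ask whether the relative complex can be made shellable as well. By \cite[Section 7]{DGL}, this requires $\depth\Bbbk[\Delta]\ge d$ for every field $\Bbbk$, and \cite[Conjecture 7.2]{DGL} proposes that this condition is sufficient. We show that the correct condition is its homotopical counterpart.

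\begin{theorem}[Theorem~\ref{shelling}]
A pure $d$-dimensional complex has a shelling extender if and only if its $(d-1)$-skeleton is homotopy Cohen--Macaulay.
\end{theorem}

The conjecture therefore holds for $d\le2$ and fails for each $d\ge3$. In the latter range, the existence of a shelling extender is undecidable.

The closest recent work concerns Simon's conjecture, which motivated the definition of shelling extenders. Bolognini and Sentinelli \cite{BS} disproved it by finding shellable complexes whose shellings do not extend to the full $d$-skeleton of the simplex on their vertex set. They remark that these are also counterexamples to \cite[Conjecture 7.2]{DGL}. Being shellable, however, their complexes do have shelling extenders in the sense above. Oh \cite{Oh} proved that every shelling extends to a full skeleton once $d-2$ new vertices are allowed, and that $d-2$ is optimal. Both results start from a shellable complex, whereas we start from an arbitrary pure one.

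Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:constructions} builds an extender from a suitable decomposition of $\Delta$ into intervals, and Section~\ref{sec:main} finds an economical decomposition. Section~\ref{sec:lower} contains the lower bounds, Section~\ref{sec:shelling} treats shelling extenders, and Section~\ref{sec:questions} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

All complexes are finite. We distinguish the \emph{void} complex, which has no faces, from the complex $\{\varnothing\}$. We write $f_k(\Delta)$ for the number of faces of dimension $k$, that is, of size $k+1$. Throughout, $r=d+1$ is the size of a facet of a pure $d$-dimensional complex. The complex of all subsets of $\sigma$ is $\ideal{\sigma}$, and $\partial\sigma=\ideal{\sigma}\setminus\{\sigma\}$. The \emph{link} of $\sigma$ in $K$ is
\[
\lk_K\sigma=\{\tau:\tau\cap\sigma=\varnothing,\ \tau\cup\sigma\in K\}.
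\]
For families of sets on disjoint ground sets, the \emph{join} is $\mathcal A*\mathcal B=\{\alpha\cup\beta:\alpha\in\mathcal A,\ \beta\in\mathcal B\}$.

For $R\subseteq F$, the \emph{interval} $[R,F]$ is $\{\sigma:R\subseteq\sigma\subseteq F\}$, and $F$ is its \emph{top}. A join of two intervals is an interval. Let $\Gamma$ be pure of dimension $d$, and let $\Delta$ be a subcomplex. The relative complex $(\Gamma,\Delta)$ is \emph{partitionable} if $\Gamma\setminus\Delta$ is a disjoint union of intervals whose tops have size $r$. It is \emph{shellable} if, in addition, the intervals can be ordered so that the union of $\Delta$ with any initial segment of them is a complex. Taking $\Delta$ void gives the usual notions for $\Gamma$ itself. Skeleta of simplices, joins of shellable complexes, and stellar subdivisions of shellable complexes are shellable \cite{PB}.

A complex is \emph{$(-1)$-connected} if it has a vertex, and every nonvoid complex is $k$-connected for $k\le-2$. For $k\ge0$ the term has its usual topological meaning. Following Quillen \cite{Quillen}, a nonvoid complex $K$ is \emph{homotopy Cohen--Macaulay} if $\lk_K\sigma$ is $(\dim K-|\sigma|-1)$-connected for every $\sigma\in K$.

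All implied constants in $O(\cdot)$ are absolute.

\section{Intermediate Constructions}\label{sec:constructions}

Our building block is a complex that can be partitioned both with and without its empty face. Let $X_m$ consist of the subsets of $\{a_1,b_1,\dots,a_m,b_m\}$ that contain no pair $\{a_i,b_i\}$. This is the boundary of the $m$-dimensional cross-polytope. It has $2^m$ facets and $3^m$ faces, and it is shellable because it is a join of $m$ pairs of points. Note that $\{\varnothing\}=X_0\subseteq X_1\subseteq\cdots$.

\begin{proposition}\label{cross}
The family $X_m\setminus\{\varnothing\}$ is a disjoint union of intervals whose tops have size $m$.
\end{proposition}

\begin{proof}
We may assume $m\ge1$. Encode a nonempty face by a nonzero vector $x\in\{0,1,-1\}^m$, where $x_i=1$ records $a_i$ and $x_i=-1$ records $b_i$. Extend $x$ to all integer indices by the rule $x_{i+m}=-x_i$. Let $\hat x$ be obtained by replacing each zero entry with the closest nonzero entry to its left. Then $\hat x$ obeys the same rule, so it encodes a facet.

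For a facet $y$, we have $\hat x=y$ if and only if $x$ is a face of $y$ and $x_i\ne0$ whenever $y_i\ne y_{i-1}$. There is at least one such $i$ in $\{1,\dots,m\}$, since $y_m=-y_0$. Thus the fiber of $x\mapsto\hat x$ over $y$ is an interval with top $y$.
\end{proof}

Proposition~\ref{cross} is an analogue of the theorem of Bir\'o, Howard, Keller, Trotter, and Young \cite{BHKTY} that the nonempty subsets of a $(2m-1)$-set can be partitioned into intervals with tops of size at least $m$. We use the cross-polytope because it has few facets.

\begin{definition}
An \emph{ascending decomposition} of a pure $d$-dimensional complex $\Delta$ is a partition of $\Delta$ into intervals $[R_1,T_1],\dots,[R_p,T_p]$ such that the union of every initial segment is a complex and $|T_1|\le\dots\le|T_p|$. Its \emph{weight} is $\sum_i2^{r-|T_i|}$.
\end{definition}

The $T_i$ need not be facets. For instance, listing the faces one at a time by increasing size gives an ascending decomposition of any $\Delta$.

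\begin{proposition}\label{construction}
Given an ascending decomposition of $\Delta$, put $m_i=r-|T_i|$ and
\[
\Gamma=\bigsqcup_{i=1}^p\,[R_i,T_i]*X_{m_i},
\]
where the $a_j$ and $b_j$ are not vertices of $\Delta$. Then $\Gamma$ is a shellable partition extender for $\Delta$. It has $2m_1$ new vertices, its number of facets is the weight of the decomposition, and it has at most $\sum_{k=-1}^d3^{d-k}f_k(\Delta)$ faces.
\end{proposition}

\begin{proof}
Partition $\Gamma$ into the intervals $[R_i,T_i]*J$, where $J$ runs through the intervals of a shelling of $X_{m_i}$. Order them first by $i$ and then by the position of $J$. All their tops have size $r$.

Suppose $\sigma\in[R_i,T_i]$ and $\rho\in J$, and let $\sigma'\subseteq\sigma$ and $\rho'\subseteq\rho$. Then $\sigma'\in[R_{i'},T_{i'}]$ for some $i'\le i$, and $\rho'\in X_{m_i}\subseteq X_{m_{i'}}$. If $i'=i$, then $\rho'$ lies in $J$ or in an earlier interval of the shelling. So in all cases $\sigma'\cup\rho'$ belongs to $\Gamma$ and appears no later than $\sigma\cup\rho$. Hence $\Gamma$ is a pure $d$-dimensional shellable complex.

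The faces with $\rho=\varnothing$ form $\Delta$, so
\[
\Gamma\setminus\Delta=\bigsqcup_i\,[R_i,T_i]*(X_{m_i}\setminus\{\varnothing\}).
\]
This is partitionable by Proposition~\ref{cross}. The counts of vertices and facets are immediate. Finally, each $\sigma\in[R_i,T_i]$ accounts for $3^{m_i}\le3^{r-|\sigma|}$ faces of $\Gamma$.
\end{proof}

Completing all faces of $\Delta$ from one small pool of new vertices is also the idea behind the vertex decomposable complexes of Biermann and Van Tuyl \cite{BVT} and the coning used in \cite{Oh}.

\begin{example}
The complex with facets $12$ and $34$ has the ascending decomposition $[\varnothing,4]$, $[2,2]$, $[1,12]$, $[3,34]$. The resulting extender adds two vertices $a,b$ and the four edges $4a,4b,2a,2b$. The new faces are partitioned by $[a,4a]$, $[b,4b]$, $[2a,2a]$, $[2b,2b]$. The construction of \cite{DGL} adds eight vertices and thirteen edges to this complex.
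\end{example}

\begin{remark}
There is a nonpure version. For an arbitrary $d$-dimensional complex $\Delta$, let $r(\sigma)$ be the largest size of a face containing $\sigma$, and put $\Gamma=\bigsqcup_{\sigma\in\Delta}\{\sigma\}*X_{r(\sigma)-|\sigma|}$. This is a complex because $r(\sigma)-|\sigma|$ decreases as $\sigma$ grows. The largest faces of $\Gamma$ containing $\sigma\cup\rho$ have size $r(\sigma)$. Partitioning each cross-polytope, with or without its empty face, therefore gives partitionings of $\Gamma$ and $(\Gamma,\Delta)$ that assign every face to a largest facet containing it. Such partitionings are layer-compatible in the sense of \cite[Section 5]{DGL}. So \cite[Theorem 5.3]{DGL} holds with at most $2d+2$ new vertices.
\end{remark}

\section{Main Theorem}\label{sec:main}

We now look for an ascending decomposition of small weight. We adapt the partition by activities from matroid theory, due to Crapo \cite{Crapo} and extended to set systems by Dawson \cite{Dawson}.

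Let $\Delta$ be pure of dimension $d$, and fix a linear order on its vertices. For a set $\sigma$, let $\G(\sigma)$ be the set of facets containing $\sigma$, and let $\sigma_{<v}=\{u\in\sigma:u<v\}$. For $\sigma\in\Delta$, define
\[
I(\sigma)=\bigcap_{G\in\G(\sigma)}G,\qquad
A(\sigma)=\{v: v\in I(\sigma_{<v})\},\qquad
\psi(\sigma)=\frac1{|\G(\sigma)|}.
\]
All three are weakly increasing in $\sigma$.

\begin{proposition}\label{activity}
There is an ascending decomposition of $\Delta$ with $|T_1|\ge1$ and weight at most
\[
W=\sum_{\sigma\in\Delta}2^{r-|\sigma|}\,3^{-|A(\sigma)|}.
\]
\end{proposition}

\begin{proof}
Put $R(\sigma)=\sigma\setminus A(\sigma)$ and $T(\sigma)=\sigma\cup A(\sigma)$, and let $\tau\in[R(\sigma),T(\sigma)]$. We claim that $\G(\tau_{<v})=\G(\sigma_{<v})$ for all $v$, and that $\G(\tau)=\G(\sigma)$. This follows by passing through the vertices in order. If $v\in A(\sigma)$, then every facet in the current set contains $v$, so including $v$ has no effect. If $v\notin A(\sigma)$, then $v\in\tau$ exactly when $v\in\sigma$.

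Thus $\tau\in\Delta$ and $A(\tau)=A(\sigma)$, which gives $R(\tau)=R(\sigma)$ and $T(\tau)=T(\sigma)$. The distinct intervals $[R(\sigma),T(\sigma)]$ therefore partition $\Delta$. If $\sigma'\subseteq\sigma$ lie in different intervals, then $T(\sigma')\subsetneq T(\sigma)$. Hence sorting the intervals by the sizes of their tops gives an ascending decomposition. Its weight is $W$, because $T(\sigma)\setminus R(\sigma)=A(\sigma)$ and
\[
\sum_{\sigma\in[R,T]}2^{r-|\sigma|}=2^{r-|T|}\,3^{|T\setminus R|}.
\]

The first top is $T(\varnothing)=I(\varnothing)$. If it is empty, then the last vertex $v$ has $A(\{v\})=\varnothing$, so both $[\varnothing,\varnothing]$ and $[v,v]$ occur. Replace them by $[\varnothing,v]$, placed first. The result is still ascending, and its weight is smaller.
\end{proof}

Distributing the term of each face equally among the facets containing it, we obtain
\begin{equation}\label{eq:weight}
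W=3^r\sum_{F\text{ facet}}\ \sum_{\sigma\subseteq F}\Big(\frac13\Big)^{|\sigma|}\Big(\frac23\Big)^{r-|\sigma|}\,3^{-|A(\sigma)|}\,\psi(\sigma).
\end{equation}
In particular $W\le3^rf_d(\Delta)$. Choosing the order at random saves a further factor of $\sqrt r$.

\begin{proposition}\label{random}
Fix a facet $F$. Order the vertices of $\Delta$ uniformly at random. Independently, form $\sigma\subseteq F$ by including each vertex independently with probability $1/3$. Then
\[
\E\big[3^{-|A(\sigma)|}\psi(\sigma)\big]=O(r^{-1/2}).
\]
\end{proposition}

\begin{proof}
For $\tau\subseteq F$, define
\[
\lambda(\tau)=\sum_{G\in\G(\tau)}\frac{|F\setminus G|}{r},\qquad
\varphi(\tau)=\frac1{1+\lambda(\tau)}.
\]
Like $\psi$, the function $\varphi$ is weakly increasing with values in $[0,1]$. Let $\psi_j$ and $\varphi_j$ be their averages over the $j$-subsets of $F$, and set $\psi_j=\psi_r$ for $j>r$. These are weakly increasing sequences in $[0,1]$.

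Let $\tau\subsetneq F$, and choose $u\in F\setminus\tau$ uniformly. A facet $G\in\G(\tau)$ misses $u$ with probability at least $|F\setminus G|/r$. By the Cauchy--Schwarz inequality,
\[
\E_u\big[\lambda(\tau)-\lambda(\tau\cup u)\big]\ge\sum_{G\in\G(\tau)}\Big(\frac{|F\setminus G|}{r}\Big)^2\ge\psi(\tau)\lambda(\tau)^2.
\]
We also have $\varphi(\tau\cup u)-\varphi(\tau)\ge(\lambda(\tau)-\lambda(\tau\cup u))/(1+\lambda(\tau))^2$, and $\lambda/(1+\lambda)\ge\frac12\min(1,\lambda)$. Averaging over the $j$-subsets of $F$ gives
\begin{equation}\label{eq:drift}
\binom rj^{-1}\sum_{|\tau|=j}\psi(\tau)\min(1,\lambda(\tau))^2\le4(\varphi_{j+1}-\varphi_j)\qquad(0\le j<r).
\end{equation}

Now fix an integer $\ell$ with $2\le\ell\le r/2$. Let $S$ consist of the last $\ell$ vertices of $F$, and let $B_\ell$ be the event that $|S\setminus A(\sigma)|\ge2$. We claim that
\begin{equation}\label{eq:bad}
\E\big[\mathbf 1_{B_\ell}\,\psi(\sigma)\big]=O(\ell^2r^{-1/2}).
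\end{equation}
Put $\tau=\sigma\setminus S$ and $p_j=\Prob(|\tau|=j)$. The size of $\tau$ is binomial with $r-\ell\ge r/2$ trials and success probability $1/3$. Hence $\max_jp_j=O(r^{-1/2})$, and $\Prob(|\tau|>r/2)=O(1/r)$ by Chebyshev's inequality. The joint distribution of $(\sigma,S)$ is invariant under permutations of $F$. So each of $\sigma$ and $\tau$ is uniform given its size, and, given $\tau$, the set $S$ is a uniform $\ell$-subset of $F\setminus\tau$.

We use the inequality
\[
\mathbf 1_{B_\ell}\psi(\sigma)\le\big(\psi(\sigma)-\psi(\tau)\big)+\mathbf 1_{B_\ell}\psi(\tau).
\]
Since $|\sigma|\le|\tau|+\ell$, the first term has expectation
\[
\E\big[\psi_{|\sigma|}-\psi_{|\tau|}\big]\le\sum_jp_j(\psi_{j+\ell}-\psi_j)\le\ell\max_jp_j.
\]
For the second term, note that $\tau\subseteq\sigma_{<v}$ for each $v\in S$, so $S\cap I(\tau)\subseteq A(\sigma)$. Thus $B_\ell$ forces two elements of $S$ to lie in $F\setminus I(\tau)$, a set of size at most $r\lambda(\tau)$. When $|\tau|\le r/2$, it follows that
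\[
\Prob(B_\ell\mid\tau)\le\min\Big(1,\binom\ell2(2\lambda(\tau))^2\Big)\le2\ell^2\min(1,\lambda(\tau))^2.
\]
By \eqref{eq:drift},
\[
\E\big[\mathbf 1_{B_\ell}\psi(\tau)\big]\le O(1/r)+8\ell^2\sum_{j\le r/2}p_j(\varphi_{j+1}-\varphi_j)\le O(1/r)+8\ell^2\max_jp_j.
\]
This proves \eqref{eq:bad}.

If $\ell$ is the least index for which $B_\ell$ occurs, then $|A(\sigma)|\ge\ell-2$. If no $B_\ell$ occurs, then $|A(\sigma)|\ge\lfloor r/2\rfloor-1$. Therefore
\[
\E\big[3^{-|A(\sigma)|}\psi(\sigma)\big]\le3^{1-\lfloor r/2\rfloor}+\sum_{2\le\ell\le r/2}3^{2-\ell}\,O(\ell^2r^{-1/2})=O(r^{-1/2}).\qedhere
\]
\end{proof}

\begin{theorem}\label{main}
There is an absolute constant $C$ such that every pure complex $\Delta$ of dimension $d\ge1$ has a shellable partition extender with at most $2d$ new vertices, at most $C\,3^df_d(\Delta)/\sqrt d$ facets, and at most $\sum_{k=-1}^d3^{d-k}f_k(\Delta)$ faces.
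\end{theorem}

\begin{proof}
By \eqref{eq:weight} and Proposition~\ref{random}, the average of $W$ over all vertex orders is $O(3^rf_d(\Delta)/\sqrt r)$. Choose an order for which $W$ is at most the average, and apply Proposition~\ref{construction} to the decomposition of Proposition~\ref{activity}. Since $|T_1|\ge1$, there are at most $2(r-1)=2d$ new vertices.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

For a family of sets $Q$, let $P_Q(z)=\sum_{\sigma\in Q}z^{|\sigma|}$. Both lower bounds come from evaluating $P_\Delta$ at a negative number.

\begin{proposition}\label{obstruction}
Let $\Gamma$ be a partition extender for a pure $d$-dimensional complex $\Delta$, and suppose that $\Gamma$ has at most $N$ vertices. Then
\begin{enumerate}
\item $2^r|P_\Delta(-1/2)|\le2f_d(\Gamma)$;
\item $|P_\Delta(-w)|\le2(1-2w)^r\big(\frac{1-w}{1-2w}\big)^N$ for $0<w<1/2$.
\end{enumerate}
\end{proposition}

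\begin{proof}
Since $P_\Delta=P_\Gamma-P_{\Gamma\setminus\Delta}$, it suffices to prove each bound without the leading factor $2$ for $Q=\Gamma$ and for $Q=\Gamma\setminus\Delta$. In either case $Q$ is a disjoint union of at most $f_d(\Gamma)$ intervals $J$, each with $P_J(z)=z^i(1+z)^{r-i}$ for some $i$. We have $|P_J(-1/2)|=2^{-r}$, which gives (1). With $y=w/(1-2w)$, we have
\[
|P_J(-w)|=w^i(1-w)^{r-i}=(1-2w)^rP_J(y).
\]
Summing over $J$ and using $P_Q(y)\le(1+y)^N$ gives (2).
\end{proof}

\begin{theorem}\label{lowerfacets}
There is an absolute constant $c>0$ such that, for every $d\ge1$, there is a pure $d$-dimensional complex $\Delta$ all of whose partition extenders have at least $c\,3^df_d(\Delta)/\sqrt d$ facets.
\end{theorem}

\begin{proof}
We use Reed--Solomon codes. Let $q\ge r$ be prime and let $1\le k\le r$. Let $\Delta_{k,q}$ have as its facets the sets $\{(i,g(i)):1\le i\le r\}$, where $g\in\mathbb F_q[x]$ has degree less than $k$. By interpolation, $\Delta_{k,q}$ has $\binom rjq^{\min(j,k)}$ faces of size $j$. Hence
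\[
\lim_{q\to\infty}\frac{2^rP_{\Delta_{k,q}}(-1/2)}{f_d(\Delta_{k,q})}=s_k:=\sum_{j=k}^r(-1)^j\binom rj2^{r-j}.
\]
For $k=\lceil r/3\rceil<r$, Stirling's formula shows that $|s_k-s_{k+1}|=\binom rk2^{r-k}$ is at least a positive constant times $3^r/\sqrt r$. One of $|s_k|$ and $|s_{k+1}|$ is at least half of this difference. Apply Proposition~\ref{obstruction}(1) to the corresponding complex with $q$ large.
\end{proof}

\begin{theorem}\label{lowervertices}
For all large $d$, there is a pure $d$-dimensional complex all of whose partition extenders have at least $2d-O(\sqrt{d\log d})$ new vertices.
\end{theorem}

\begin{proof}
Put $n=100r$, $k=\lceil\sqrt{r\log r}\,\rceil<r$, and $w=k/(n-k)$. The numbers $c_j=\binom njw^j$ are largest at $j=k$, so $c_k\ge(1+w)^n/(n+1)$.

For $\mu>0$, let $\Delta_\mu$ be the random complex in which each $r$-subset of $\{1,\dots,n\}$ is a facet independently with probability $1-e^{-\mu}$. For $0\le j\le r$, a given $j$-set is a face with probability $1-e^{-\mu n_j}$, where $n_j=\binom{n-j}{r-j}$. Note that $n_{j+1}/n_j=(r-j)/(n-j)\le1/100$. Take $\mu=1/(10n_k)$ and $\mu'=10/n_k$. Then
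\[
\E P_{\Delta_{\mu'}}(-w)-\E P_{\Delta_\mu}(-w)=\sum_{j=0}^r(-1)^jc_j\delta_j,\qquad\delta_j=e^{-\mu n_j}-e^{-\mu'n_j}\ge0.
\]
Here $\delta_k=e^{-1/10}-e^{-10}>0.9$. For $j>k$ we have $\delta_j\le\mu'n_j\le10\cdot100^{k-j}$, and for $j<k$ we have $\delta_j\le1/(\mu n_j)\le10\cdot100^{j-k}$. So the sum has absolute value at least $(0.9-20/99)c_k>2c_k/3$. It follows that some outcome $\Delta$ of one of the two random complexes satisfies
\[
|P_\Delta(-w)|\ge\frac{c_k}3\ge\frac{(1+w)^n}{3(n+1)}.
\]
In particular $\Delta$ is not void, so it is pure of dimension $d$.

Suppose that $\Delta$ has a partition extender with $t\le2r$ new vertices. Proposition~\ref{obstruction}(2) gives
\[
\frac{(1+w)^n}{6(n+1)}\le(1-2w)^r\Big(\frac{1-w}{1-2w}\Big)^{n+t}.
\]
Taking logarithms, we get $nw-O(\log r)\le-2rw+(n+t)w+O(rw^2)$. Therefore
\[
t\ge2r-O(rw)-O\Big(\frac{\log r}{w}\Big)=2r-O\big(\sqrt{r\log r}\big).\qedhere
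\]
\end{proof}

\section{Shelling Extenders}\label{sec:shelling}

In this section it is convenient to allow faces that are too large, and to discard them at the end.

An \emph{$s$-step} is an inclusion of complexes $K\subset K'$ such that $K'\setminus K$ is an interval $[R,F]$ with $|F|\ge s$. We write $K\to_sL$ if $L$ is reached from $K$ by a possibly empty sequence of $s$-steps. We call $L$ \emph{$s$-shellable} if this holds with $K$ void. Thus a pure $d$-dimensional complex $\Gamma$ is a shelling extender for $\Delta$ exactly when $\Gamma$ is $(d+1)$-shellable and $\Delta\to_{d+1}\Gamma$. Every $(s+1)$-step is an $s$-step.

We write $K\Rightarrow_sL$ if $K\to_sL$ and every face of $L\setminus K$ contains a vertex that is not in $K$. This relation is transitive. Whenever we choose such an $L$, we name its new vertices so that they differ from all vertices already in use.

\begin{lemma}\label{rules}
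Let $s\ge0$.
\begin{enumerate}
\item If $K\to_sL$ and $M$ is a complex with $M\cap L=K$, then $M\to_sM\cup L$.
\item If $K\to_sL$ and $\sigma$ contains no vertex of $L$, then $\ideal\sigma*K\to_{s+|\sigma|}\ideal\sigma*L$.
\item If $S\subseteq K$ is $s$-shellable and $v$ is a new vertex, then $K\Rightarrow_{s+1}K\cup(\ideal v*S)$.
\item If $K\to_sL$, then the same relation holds between their $(s-1)$-skeleta.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), add the same intervals. For (2), replace each interval $[R,F]$ by $[R,F\cup\sigma]$. For (3), add $[R\cup v,F\cup v]$ for each interval $[R,F]$ used to build $S$. For (4), omit the steps $[R,F]$ with $|R|>s$. Replace each remaining step by the intervals $\{R\}*J$, where $J$ runs through a shelling of the complex of subsets of $F\setminus R$ of size at most $s-|R|$.
\end{proof}

\begin{definition}
A nonvoid complex $K$ is \emph{$s$-deep} if $\lk_K\sigma$ is $(s-|\sigma|-2)$-connected for every $\sigma\in K$.
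\end{definition}

Since $k$-connectedness depends only on the $(k+1)$-skeleton, a complex of dimension at least $s-1$ is $s$-deep if and only if its $(s-1)$-skeleton is homotopy Cohen--Macaulay. If $K$ is $s$-deep, then it is $(s-1)$-deep, and $\lk_K\sigma$ is $(s-|\sigma|)$-deep for each $\sigma\in K$.

\begin{lemma}\label{deep}
Suppose that $K\to_sL$ and that $L$ is nonvoid.
\begin{enumerate}
\item If $K$ is void or $s$-deep, then $L$ is $s$-deep.
\item If $K$ is nonvoid and $L$ is $(s-1)$-deep, then $K$ is $(s-1)$-deep.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to treat a single step $[R,F]$. If $\sigma\in L\setminus K$, then $\lk_L\sigma=\ideal{F\setminus\sigma}$. This is contractible unless $\sigma=F$, in which case no condition is imposed.

If $\sigma\in K$, its link changes only when $\sigma\subseteq F$. It then gains the interval $[R\setminus\sigma,F\setminus\sigma]$, where $R\setminus\sigma\ne\varnothing$. If this interval has more than one element, the new link collapses onto the old one. Otherwise a single cell of dimension $e\ge s-|\sigma|-1$ has been attached. Attaching an $e$-cell cannot destroy $k$-connectedness for $k\le e-1$, and cannot create it for $k\le e-2$. This proves both statements.
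\end{proof}

Lemma~\ref{deep} will give the necessity of our condition. Sufficiency will follow from the next statement.

\begin{proposition}\label{induction}
Let $s\ge0$. If $K$ is $s$-deep, then $K\Rightarrow_{s+1}L$ for some $(s+1)$-shellable complex $L$.
\end{proposition}

We denote this statement by $(\mathrm P_s)$ and prove it by induction, after two lemmas. The first produces a duplicate of a vertex. The second uses duplicates to turn a null-homotopy into an embedded shellable ball.

\begin{lemma}\label{duplicate}
Let $s\ge1$ and assume $(\mathrm P_{s-1})$. Let $x$ be a vertex of an $s$-deep complex $K$. Then there is a complex $K'$ with $K\Rightarrow_{s+1}K'$ and a new vertex $x'$ such that $\tau\cup x'\in K'$ for every face $\tau\in K$ containing $x$.
\end{lemma}

\begin{proof}
The link of $x$ is $(s-1)$-deep, so $\lk_Kx\Rightarrow_sN$ for some $s$-shellable $N$. Put $S=\ideal x*N$. Since the new vertices of $N$ lie outside $K$, we have $K\cap S=\ideal x*\lk_Kx$. By Lemma~\ref{rules}(1) and (2), $K\Rightarrow_{s+1}K\cup S$, and $S$ is $s$-shellable. By Lemma~\ref{rules}(3), we may take $K'=K\cup(\ideal{x'}*S)$.
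\end{proof}

\begin{lemma}\label{fill}
Let $s\ge1$ and assume $(\mathrm P_{s-1})$. Let $K$ be $s$-deep, and let $R\notin K$ be a set of size $s$ with $\partial R\subseteq K$. Then there is a complex $L$ with
\[
K\to_{s+1}L\qquad\text{and}\qquad K\cup\{R\}\Rightarrow_{s+1}L.
\]
\end{lemma}

\begin{proof}
We first find a complex $K_1$ with $K\Rightarrow_{s+1}K_1$ and $R\notin K_1$, together with an $s$-shellable complex $S$ such that $\partial R\subseteq S\subseteq K_1$. If $s=1$, take $K_1=K$ and $S=\ideal x$ for any vertex $x$ of $K$.

Suppose $s\ge2$. As $K$ is $(s-2)$-connected, the inclusion of the $(s-2)$-sphere $\partial R$ into $K$ extends to a continuous map on the simplex $\ideal R$. Zeeman's relative simplicial approximation theorem \cite{Zeeman} states that a continuous map between finite complexes which is simplicial on a subcomplex is homotopic, relative to that subcomplex, to a simplicial map defined on an iterated barycentric subdivision modulo the subcomplex. Such a subdivision is a sequence of stellar subdivisions at faces outside the subcomplex. We thus obtain a shellable subdivision $D$ of $\ideal R$ containing $\partial R$, and a simplicial map $g\colon D\to K$ fixing each vertex of $R$.

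Take the vertices $u$ of $D$ outside $R$ one at a time. For each, apply Lemma~\ref{duplicate} to the current target complex with $x=g(u)$, and redefine $g(u)=x'$. The map remains simplicial: if $u\in\tau\in D$, then the old image of $\tau$ contains $x$, and the new image lies in the union of the old image with $x'$. The target remains $s$-deep by Lemma~\ref{deep}(1), so the process can continue.

Let $K_1$ be the final target. The final map $g$ fixes $R$ and sends the other vertices of $D$ to distinct new vertices. Hence $S=g(D)$ is isomorphic to $D$, so it is $s$-shellable, and it contains $\partial R$. All vertices of $R$ are in $K$ and $K\Rightarrow_{s+1}K_1$, so $R\notin K_1$.

Now, for any $s\ge1$, let $v\notin R$ be a new vertex and put
\[
K_2=K_1\cup(\ideal v*S),\qquad L=K_2\cup\{R,\,R\cup v\}.
\]
By Lemma~\ref{rules}(3), $K\Rightarrow_{s+1}K_2$. Since $\ideal v*\partial R\subseteq K_2$, the family $L$ is a complex, and it is obtained from $K_2$ by the $(s+1)$-step $[R,R\cup v]$. Hence $K\to_{s+1}L$.

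On the other hand, $K\cup\{R\}\Rightarrow_{s+1}K_2\cup\{R\}$ by Lemma~\ref{rules}(1). From there, $L$ is reached by the $(s+1)$-step $[R\cup v,R\cup v]$, whose only face contains $v$. Hence $K\cup\{R\}\Rightarrow_{s+1}L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{induction}]
It is enough to find an $s$-shellable $L$ with $K\Rightarrow_{s+1}L$. Indeed, by Lemma~\ref{rules}(2) and (3), the cone $\ideal v*L$ is then $(s+1)$-shellable and $L\Rightarrow_{s+1}\ideal v*L$. For $s=0$ we take $L=K$, which is $0$-shellable because its faces can be added one at a time.

Let $s\ge1$, and assume $(\mathrm P_0),\dots,(\mathrm P_{s-1})$. As $K$ is $(s-1)$-deep, there is a sequence of $s$-steps
\[
K=K_0\subset K_1\subset\dots\subset K_m
\]
such that $K_m$ is $s$-shellable and $K\Rightarrow_sK_m$. Each $K_i$ is $s$-deep by Lemma~\ref{deep}(1). We claim that for $1\le i\le m$ there is a complex $L_i$ with
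\begin{equation}\label{eq:twoways}
K_{i-1}\to_{s+1}L_i\qquad\text{and}\qquad K_i\Rightarrow_{s+1}L_i.
\end{equation}

Write $K_i\setminus K_{i-1}=[R,F]$. If $|F|>s$, take $L_i=K_i$. Otherwise put $\sigma=F\setminus R$. Since $K_{i-1}$ is nonvoid, $R$ is nonempty, and so $\sigma\in K_{i-1}$. The link $M=\lk_{K_{i-1}}\sigma$ is $|R|$-deep and contains $\partial R$, but not $R$. Lemma~\ref{fill}, with $|R|\le s$ in place of $s$, gives a complex $N$ with $M\to_{|R|+1}N$ and $M\cup\{R\}\Rightarrow_{|R|+1}N$. Put $Z=\ideal\sigma*N$. Every face of $N\setminus M$ other than $R$ contains a new vertex, and $R\notin K_{i-1}$. Therefore
\[
K_{i-1}\cap Z=\ideal\sigma*M,\qquad K_i\cap Z=\ideal\sigma*(M\cup\{R\}).
\]
By Lemma~\ref{rules}(1) and (2), the complex $L_i=K_{i-1}\cup Z=K_i\cup Z$ satisfies \eqref{eq:twoways}.

Name the vertices of $L_i$ outside $K_i$ so that they lie neither in $K_m$ nor in any other $L_j$. Let $L=K_m\cup L_1\cup\dots\cup L_m$. Every face of $L_i\setminus K_i$ contains one of these vertices, and $K_{j}\subseteq L_j$ for all $j$. Hence
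\begin{align*}
(K_0\cup L_1\cup\dots\cup L_{i-1})\cap L_i&=K_{i-1},\\
(K_m\cup L_1\cup\dots\cup L_{i-1})\cap L_i&=K_i.
\end{align*}
By Lemma~\ref{rules}(1) and \eqref{eq:twoways}, the first identity gives $K\to_{s+1}L$. The second gives $K_m\Rightarrow_{s+1}L$, so $L$ is $s$-shellable. Finally, $K\Rightarrow_sK_m\Rightarrow_{s+1}L$ shows that each face of $L\setminus K$ has a vertex outside $K$. Thus $K\Rightarrow_{s+1}L$.
\end{proof}

\begin{theorem}\label{shelling}
A pure $d$-dimensional complex $\Delta$ has a shelling extender if and only if $\lk_\Delta\sigma$ is $(d-|\sigma|-2)$-connected for every $\sigma\in\Delta$, that is, if and only if the $(d-1)$-skeleton of $\Delta$ is homotopy Cohen--Macaulay.
\end{theorem}

\begin{proof}
The condition says that $\Delta$ is $d$-deep. If $\Gamma$ is a shelling extender, then $\Gamma$ is $(d+1)$-deep by Lemma~\ref{deep}(1), and so $\Delta$ is $d$-deep by Lemma~\ref{deep}(2).

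Conversely, if $\Delta$ is $d$-deep, then Proposition~\ref{induction} gives a $(d+1)$-shellable complex $L$ with $\Delta\to_{d+1}L$. By Lemma~\ref{rules}(4), the $d$-skeleton of $L$ is a shelling extender for $\Delta$.
\end{proof}

\begin{corollary}
For $d\le2$, every pure $d$-dimensional complex with $\depth\Bbbk[\Delta]\ge d$ has a shelling extender. For each $d\ge3$, some pure $d$-dimensional complex is Cohen--Macaulay over every field and has no shelling extender.
\end{corollary}

\begin{proof}
By Hochster's formula, $\depth\Bbbk[\Delta]\ge d$ if and only if $\tilde H_i(\lk_\Delta\sigma;\Bbbk)=0$ for all $\sigma\in\Delta$ and all $i\le d-|\sigma|-2$. When $d\le2$, this concerns only whether links have a vertex or are connected, so it agrees with the condition of Theorem~\ref{shelling}.

For $d\ge3$, let $\Delta=\ideal\sigma*H$, where $|\sigma|=d-3$ and $H$ triangulates the Poincar\'e homology $3$-sphere. By Reisner's criterion, $\Delta$ is Cohen--Macaulay over every field. But $d-|\sigma|-2=1$, and $\lk_\Delta\sigma=H$ is not simply connected.
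\end{proof}

In contrast with Theorem~\ref{main}, the size of a shelling extender cannot be bounded effectively.

\begin{corollary}
Fix $d\ge3$. It is undecidable whether a pure $d$-dimensional complex has a shelling extender. Among the complexes that have one, the least possible number of new vertices is not bounded by any computable function of the number of vertices.
\end{corollary}

\begin{proof}
From a finite presentation of a group $G$, one can effectively construct a closed connected combinatorial $4$-manifold with fundamental group $G$ \cite{Markov}. Its $3$-skeleton is pure, has connected vertex links, and has fundamental group $G$. It is therefore $3$-deep if and only if $G$ is trivial, which is undecidable by the Adian--Rabin theorem \cite{Rabin}. A cone over $K$ is $(s+1)$-deep if and only if $K$ is $s$-deep, so the first statement follows for all $d\ge3$. A computable bound on the number of new vertices would allow the problem to be decided by exhaustive search.
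\end{proof}

\section{Questions and Future Directions}\label{sec:questions}

Our bounds concern the worst case. Finding a smallest partition extender for a given complex is NP-hard for each $d\ge2$, because $\Delta$ is its own extender exactly when it is partitionable, and Woodroofe \cite{Woodroofe} proved that deciding partitionability is NP-complete. Two finer questions about the worst case remain.

Let $\nu(d)$ be the least number of new vertices that suffices for every pure $d$-dimensional complex. We have shown that $2d-O(\sqrt{d\log d})\le\nu(d)\le2d$.

\begin{question}
What is the order of growth of $2d-\nu(d)$?
\end{question}

Let $\gamma(d)$ be the supremum, over all pure $d$-dimensional complexes $\Delta$, of the least ratio $f_d(\Gamma)/f_d(\Delta)$ attained by a partition extender $\Gamma$. We have shown that $\gamma(d)=\Theta(3^d/\sqrt d)$.

\begin{question}
Does $\gamma(d)\sqrt d/3^d$ converge, and if so, to what limit?
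\end{question}

\begin{thebibliography}{99}

\bibitem{BVT} J.~Biermann and A.~Van Tuyl, \emph{Balanced vertex decomposable simplicial complexes and their $h$-vectors}, Electron. J. Combin. \textbf{20} (2013), no.~3, P15.

\bibitem{BHKTY} C.~Bir\'o, D.~M. Howard, M.~T. Keller, W.~T. Trotter, and S.~J. Young, \emph{Interval partitions and Stanley depth}, J. Combin. Theory Ser. A \textbf{117} (2010), 475--482.

\bibitem{BS} D.~Bolognini and P.~Sentinelli, \emph{Non-extendably shellable skeleta of simplices}, arXiv:2605.24732 (2026).

\bibitem{Crapo} H.~H. Crapo, \emph{The Tutte polynomial}, Aequationes Math. \textbf{3} (1969), 211--229.

\bibitem{Dawson} J.~E. Dawson, \emph{A construction for a family of sets and its application to matroids}, Combinatorial Mathematics VIII, Lecture Notes in Math., vol.~884, Springer, 1981, pp.~136--147.

\bibitem{DGL} J.~Doolittle, B.~Goeckner, and A.~Lazar, \emph{Partition and Cohen--Macaulay extenders}, European J. Combin. \textbf{102} (2022), 103488. Numbering follows arXiv:1911.12791.

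\bibitem{Markov} A.~A. Markov, \emph{The insolubility of the problem of homeomorphy}, Dokl. Akad. Nauk SSSR \textbf{121} (1958), 218--220.

\bibitem{Oh} S.~Oh, \emph{Completing shellings with $d-2$ extra vertices}, arXiv:2609.32721 (2026).

\bibitem{PB} J.~S. Provan and L.~J. Billera, \emph{Decompositions of simplicial complexes related to diameters of convex polyhedra}, Math. Oper. Res. \textbf{5} (1980), 576--594.

\bibitem{Quillen} D.~Quillen, \emph{Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv. Math. \textbf{28} (1978), 101--128.

\bibitem{Rabin} M.~O. Rabin, \emph{Recursive unsolvability of group theoretic problems}, Ann. of Math. (2) \textbf{67} (1958), 172--194.

\bibitem{Woodroofe} R.~Woodroofe, \emph{Partitionability is NP-complete}, arXiv:2610.27083 (2026).

\bibitem{Zeeman} E.~C. Zeeman, \emph{Relative simplicial approximation}, Proc. Cambridge Philos. Soc. \textbf{60} (1964), 39--43.

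\end{thebibliography}

\end{document}
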